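\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cfb}{C_{\rm fb}}
\newcommand{\Cnf}{C_{\rm nf}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Htwo}{\mathcal{H}^2}
\newcommand{\ent}{\mathsf{H}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{\LARGE \bf A Two-Thirds Law for the Capacity of Gaussian Channels with Memory and Noisy Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we study the capacity of a power-constrained Gaussian channel with an arbitrary nonwhite, positive, rational noise spectrum, when its output is fed back through white Gaussian noise of variance $\sigma^2$. As $\sigma\to0$, the capacity falls short of the noiseless feedback capacity by $\sigma^{2/3}$, up to logarithmic factors. A scheme that rounds the feedback attains this exponent, and no code does better. Linear feedback codes lose at least a negative power of $\log(1/\sigma)$, and the known upper bound loses only $O(\sigma^2)$, so neither gives the capacity. As $\sigma\to\infty$, we find the exact leading term of the feedback gain, and linear codes attain it.
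\end{abstract}

\section{Introduction}

Gaussian channels with noiseless output feedback are now well understood. The Schalkwijk-Kailath scheme (SK scheme) \cite{sk} was extended to colored noise in \cite{butman}. In \cite{cp}, the feedback capacity was expressed as a limit of matrix optimization problems. In \cite{elia}, SK-type schemes were identified with feedback control systems. In \cite{kim}, a stationary variational formula was obtained. The optimality of SK-type schemes for all rational spectra was stated there, and its proof was completed in \cite{fay}; see also \cite{su}. In \cite{let}, Liu, Elia, and Tatikonda applied the control-oriented approach to Markov fading channels without inter-symbol interference (ISI), and they pointed to achieving capacity with \emph{noisy} feedback as an unsolved problem.

For the channels of \cite{let}, output feedback does not change the capacity. The capacity question arises once there is ISI or, equivalently, colored noise, and there it has remained open. Li and Elia gave a lower bound based on linear feedback codes \cite{li1}, and an upper bound in which the receiver is told the feedback noise \cite{li2}. We know of no better bounds. Most other work on noisy feedback concerns reliability over the white-noise channel; see e.g. \cite{klw,mw,chance,modsk,kkt}. In particular, it was shown in \cite{klw} that SK-type linear schemes achieve no positive rate when the feedback noise is Gaussian.

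In this paper, we determine how the noisy feedback capacity $C(\sigma)$ behaves at both ends of the range of $\sigma$. Let $\Cfb$ be the capacity with noiseless feedback. The main result is
\begin{equation}
\Cfb-C(\sigma)=\sigma^{2/3+o(1)},\qquad \sigma\to0 .
\end{equation}
Thus the loss decays as the inverse cube root of the feedback signal-to-noise ratio, for every such channel and every input power. To come within $\ep$ of $\Cfb$, optimal codes need a feedback signal-to-noise ratio of about $\ep^{-3}$. We show that linear codes need one that is exponential in a power of $1/\ep$. If the receiver may encode what it feeds back, the exponent $2/3$ becomes $2$. For large $\sigma$, the gain over the capacity without feedback is $(\gamma+o(1))/\sigma^2$, with an explicit $\gamma$. We do not obtain a formula for intermediate $\sigma$.

The achievability proof is short. It applies dithered quantization \cite{dither} to the codes of \cite{cp}. Quantized feedback was used in SK-type schemes in \cite{mw}, and the advantage of quantizing strategies over linear ones goes back to Witsenhausen \cite{wits}. The main work is the converse. We show that, given the message, the output density of any nearly optimal code is confined to a thin slab and must have sharp edges. These edges disclose the feedback noise to the receiver, which uses up rate. The estimate of the cost of an edge follows an idea of Modica and Mortola \cite{mm} from the theory of phase transitions.

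\textit{Organization:} Section \ref{sec:model} gives the models and the theorems. Section \ref{sec:noiseless} reviews noiseless feedback. Section \ref{sec:scheme} presents the scheme, and Section \ref{sec:converse} the converse. Section \ref{sec:active} treats encoded feedback. Section \ref{sec:control} gives a control interpretation, and Section \ref{sec:eg} an example. The large-noise theorem is proven in Appendix \ref{app:large}.

\textit{Notations:} Time starts from 0, and $A_i^j:=(A_i,\cdots,A_j)$. A signal without an index is the vector of its first $n$ samples. A prime denotes transposition, $|\cdot|$ the Euclidean norm, and $e:=(1,0,\cdots,0)'$. Logarithms are natural. We write $h$ for differential entropy, $\ent$ for discrete entropy, and $D(\cdot\|\cdot)$ for relative entropy. The Hellinger distance between densities is $d(p,q):=\|\sqrt p-\sqrt q\|_2$. It bounds the total variation distance, and $d(p,q)^2\le D(p\|q)$.

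Filters are functions of the delay $z$ and have real coefficients. For functions of $z$, $\int$ is the average over $|z|=1$ and $\langle f,g\rangle:=\int f\bar g$. The Hardy space of causal filters is $\Htwo$, so that $z\Htwo$ consists of the strictly causal ones. The $n\times n$ Toeplitz matrix with symbol $g$ is $\calT_n(g)$. For a causal filter $A$ this matrix is lower triangular, and we write it as $A_n$. The letters $c$ and $K$ denote positive constants that depend only on the forward link and the power budgets, and may change from line to line.

\section{Channel Models and Capacities}\label{sec:model}

\subsection{Channel models}

\textbf{The forward-link model}

The forward link is the real-valued channel
\begin{equation}
Y_k=X_k+Z_k,\qquad k=0,1,\cdots,
\end{equation}
where $Z$ is zero-mean stationary Gaussian noise. Its spectrum $S_Z$ is assumed to be rational and nonconstant, with $m:=\min S_Z>0$. After scaling, $Z$ is obtained by passing i.i.d. $\mathcal N(0,1)$ variables $W_k$ through a rational filter $H$. Here $H(0)=1$, $H$ has no zeros or poles in $|z|\le1$, and $S_Z=|H|^2$. Filtering the output by $1/H$ gives an ISI channel with white noise.

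\textbf{The reverse-link models}

Let $V_k$ be i.i.d. $\mathcal N(0,1)$ and independent of $Z$.

\begin{definition}
i) In the channel $\calF_P$ (passive feedback), the transmitter observes $F_k:=Y_k+\sigma V_k$ with a unit delay.
ii) In the channel $\calF_A$ (active feedback), it observes $F_k:=\varphi_k(Y_0^k)+\sigma V_k$ with a unit delay. The maps $\varphi_k$ are part of the code, their average output power is at most a fixed $P_f>0$, and the two ends may share randomness.
\end{definition}

\subsection{Channel capacities}

\textbf{The operational capacities}

\begin{definition}
A code of length $n$ with power budget $P>0$ consists of a uniform message $M$ independent of $(Z,V)$, measurable encoding maps $X_k=X_k(M,F_0^{k-1})$ with $\E|X|^2\le nP$, and a decoder that acts on $Y$. A code for $\calF_P$ is \emph{linear} if, for each message, $X$ is an affine function of $F$.
\end{definition}

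The dependence of a linear code on the message is arbitrary. Hence the class includes SK-type schemes concatenated with any outer code, as well as the codes of \cite{cp,li1}.

\begin{definition}
The capacity $C(\sigma)$ is the supremum of the rates achievable over $\calF_P$ with vanishing probability of error. The same supremum over linear codes is $C_L(\sigma)$, and the capacity of $\calF_A$ is $C_A(\sigma)$. We write $\Cfb=\Cfb(P):=C(0)$, and $\Cnf$ for the capacity without feedback.
\end{definition}

\textbf{Known expressions}

Let $\Sigma_Z$ be the covariance matrix of $Z$. By \cite{cp}, $\Cfb(P)=\lim_nC_n(P)$, where
\begin{equation}\label{cp}
C_n(P):=\max\frac1{2n}\log\frac{\det\left(\Sigma_U+(I+B)\Sigma_Z(I+B)'\right)}{\det\Sigma_Z}.
\end{equation}
The maximum is over $\Sigma_U\succeq0$ and strictly lower triangular $B$ with ${\rm tr}(\Sigma_U+B\Sigma_ZB')\le nP$. By the variational formula of \cite{kim},
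\begin{equation}\label{kim}
\Cfb(P)=\sup\left\{\frac12\int\log S:\ T\in\Htwo,\ T(0)=1,\ S\ge|T|^2,\ \Pi(S,T)\le P\right\},
\end{equation}
where $\Pi(S,T):=\int(S-|T|^2+|T-H|^2)$. Here $S$ is the output spectrum, $T/H-1$ is the feedback filter, and $S-|T|^2$ is the spectrum of the part of the input that does not depend on the feedback. Since $\Pi$ is affine, $\Cfb$ is concave in $P$.

The upper bound of \cite{li2} is (\ref{cp}) with $\Sigma_Z$ replaced by $\Sigma_Z+\sigma^2I$ in the power constraint only. Its limit is therefore at least $\Cfb(P/(1+\sigma^2/m))=\Cfb-O(\sigma^2)$.

Finally, $\Cnf=\frac12\int\log S_0$, where $S_0:=\max(S_Z,1/\lambda_0)$ and $\lambda_0$ is fixed by $\int(S_0-S_Z)=P$.

\textbf{The capacity theorems}

Let $\kappa\ge0$ be the integer defined after Lemma \ref{lem:opt} below. It depends only on $S_Z$ and $P$.

\begin{theorem}\label{th:main}
For all sufficiently small $\sigma>0$,
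\begin{equation}
\frac{c\,\sigma^{2/3}}{(\log(1/\sigma))^{2\kappa+5/3}}\ \le\ \Cfb-C(\sigma)\ \le\ K\sigma^{2/3}.
\end{equation}
\end{theorem}

\begin{theorem}\label{th:other}
For all sufficiently small $\sigma>0$,

i) $\Cfb-C_L(\sigma)\ge c\,(\log(1/\sigma))^{-2\kappa-1}$;

ii) $c\,\sigma^2\le\Cfb-C_A(\sigma)\le K\sigma^2\log(1/\sigma)$.
\end{theorem}

\begin{theorem}\label{th:large}
As $\sigma\to\infty$, both $C(\sigma)$ and $C_L(\sigma)$ equal $\Cnf+(\gamma+o(1))/\sigma^2$, where
\begin{equation}\label{gamma}
\gamma:=\max_{\beta\in z\Htwo}\left\{\langle\beta,S_Z/S_0\rangle-\frac12\int\max(\lambda_0,1/S_Z)\,|\beta|^2\right\}>0 .
\end{equation}
\end{theorem}

\section{The channel with noiseless feedback}\label{sec:noiseless}

The first lemma describes the noiseless optimum. Its substance is known \cite{kim,fay}. We prove it in the form needed here.

\begin{lemma}\label{lem:opt}
There are $\lambda>0$ and rational filters $T$ and $G$, without poles in $|z|\le1$, such that:

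i) $T(0)=1$, $T$ has no zero on $|z|=1$, and $T(\zeta)=0$ for some $|\zeta|<1$;

ii) $G$ has no zero in $|z|<1$, and $|G|^2=\lambda-|T|^{-2}$ on $|z|=1$;

iii) $|G|^2T-\lambda H$ is orthogonal to $z\Htwo$;

iv) $\int\log|T|=\Cfb$ and $\int|T-H|^2=P$.
\end{lemma}
\begin{IEEEproof} See Appendix \ref{app:opt}. \end{IEEEproof}

Let $\kappa$ be the largest multiplicity of a zero of $G$ on $|z|=1$, with $\kappa:=0$ if there is none. Summing the absolute values of the Taylor coefficients of $1/G$ gives
\begin{equation}\label{Ginv}
\|G_n^{-1}\|\le Kn^{\kappa}.
\end{equation}

In all the converse proofs we adjoin $(W_k)_{k<0}$ and any shared randomness to $M$, and we subtract the contribution of $(W_k)_{k<0}$ from $Y$. The new $I(M;Y)$ is at least the information that the receiver has about the message. So we may assume that $Y=X+H_nW$, with $M$ independent of $(W,V)$.

\begin{lemma}\label{lem:gap}
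Suppose that each $X_k$ is a function of $(M,W_0^{k-1},V_0^{k-1})$ and that $\E|X|^2\le nP$. Let $u:=G_n(Y-T_nW)$. Then
\begin{equation}\label{gap}
I(M;Y)+I(V;Y|M)+\tfrac12\E|u|^2\le n\Cfb+K\sqrt n .
\end{equation}
\end{lemma}
\begin{IEEEproof} See Appendix \ref{app:gap}. \end{IEEEproof}

A code therefore loses rate in two ways. It may reveal the feedback noise to the receiver, and it may deviate from the optimal linear response $T$. We will show that it cannot avoid both.

\section{The scheme for the channel $\calF_P$}\label{sec:scheme}

\subsection{The proposed communication system}

Fix a step $\Delta>0$ and let $[x]_\Delta$ be the point of $\Delta\mathbb Z$ nearest to $x$. Put
\begin{equation}
\tau:=(\sigma^2+\Delta^2/12)/m,
\end{equation}
and let $(\Sigma_U,B)$ attain $C_n(P/(1+\tau))$. Over a block of $n$ channel uses, the codeword supplies a vector $U\sim\mathcal N(0,\Sigma_U)$ and an independent dither vector $D$, whose entries are i.i.d. uniform on $[0,\Delta)$. The transmitter generates
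\begin{equation}\label{scheme}
X_k=U_k+\sum_{j<k}B_{kj}\hat Z_j,\qquad \hat Z_k=[F_k-X_k+D_k]_\Delta-D_k .
\end{equation}
Note that $F_k-X_k=Z_k+\sigma V_k$. The dither is part of the codeword, so no shared randomness is needed.

\subsection{Encoding and decoding}\label{sub:dec}

Each codeword consists of many independent copies of $(U,D)$, used over consecutive blocks. The decoder adds up the single-block information densities between a candidate codeword and the output, and compares the sum with a threshold $t$. The noise is mixing, so for the transmitted codeword the average of these densities tends to $I(U,D;Y)$. Any other codeword is independent of the output, and passes the test with probability at most $\exp(-t)$. Hence every rate below $I(U,D;Y)/n$ is achievable. As usual, the power constraint is met by an arbitrarily small back-off and expurgation.

\subsection{Coding theorem}

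Let $\eta:=\int_{\R}h_b(Q(x))\,dx\approx1.806$, where $h_b$ is the binary entropy function and $Q$ is the Gaussian tail function.

\begin{theorem}\label{th:ach}
For all $\sigma,\Delta>0$, it holds that $C(\sigma)\ge\Cfb/(1+\tau)-\eta\sigma/\Delta$.
\end{theorem}

\begin{IEEEproof}
The rounding errors are i.i.d. uniform and independent of $(U,Z,V)$. Hence $\hat Z-Z$ is independent of $(U,Z)$, and its entries are i.i.d. with zero mean and variance $m\tau$. Since $m\,{\rm tr}BB'\le{\rm tr}B\Sigma_ZB'$, the input power is at most $P$. Since $Y=U+(I+B)Z+B(\hat Z-Z)$,
\begin{equation}
h(Y)\ge h(U+(I+B)Z)=h(Z)+nC_n(P/(1+\tau)).
\end{equation}
Given $D$, the vector $\hat Z$ is discrete, and together with $U$ it determines $X$. Therefore
\begin{equation}
h(Y|U,D)\le h(Z|D,\hat Z)+\ent(\hat Z|D)=h(Z)+\ent(\hat Z|Z,D).
\end{equation}
The value $[x+\sigma V_k]_\Delta$ is determined by the indicators of the events $x+\sigma V_k>(i+\frac12)\Delta$, $i\in\mathbb Z$. Also, $Z_k+D_k$ is uniform modulo $\Delta$. Thus
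\begin{equation}
\ent(\hat Z_k|Z_k,D_k)\le\frac1\Delta\int_0^\Delta\sum_ih_b\!\left(Q\!\left(\frac{(i+\frac12)\Delta-x}{\sigma}\right)\right)dx=\frac{\eta\sigma}{\Delta}.
\end{equation}
So $I(U,D;Y)/n\ge C_n(P/(1+\tau))-\eta\sigma/\Delta$. Let $n\to\infty$ and use the concavity of $\Cfb$.
\end{IEEEproof}

The choice $\Delta:=\sigma^{1/3}$ gives the upper bound in Theorem \ref{th:main}.

\section{The converse for the channel $\calF_P$}\label{sec:converse}

Fix $\rho<1$ such that $T$ has no zero in $\rho\le|z|\le1$. Then $|\zeta|<\rho$. For small $\sigma$, let $L$ be the least integer with $\rho^L\le\sigma^2$, so that $L$ is of order $\log(1/\sigma)$.

We call a measurable map $\Phi:\R^{2L}\to\R^{2L}$ \emph{triangular} if $\Phi_j(w)-w_j$ depends only on $w_0^{j-1}$. Such a map is a bijection. If $w$ is standard Gaussian, then by Fubini's theorem $\Phi(w)$ has the density
\begin{equation}\label{density}
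p_\Phi(y)=(2\pi)^{-L}\exp\left(-\tfrac12|\Phi^{-1}(y)|^2\right).
\end{equation}

\subsection{Reduction to a short window}

\begin{lemma}\label{lem:window}
Let $\ep:=\Cfb-C(\sigma)$ and $\delta^2:=K(L^{2\kappa+1}\ep+\sigma^2)$, with $K\ge16$ large enough. There are a triangular map $\Phi$ and a number $b\in[2\sigma,4\sigma]$ such that, for standard Gaussian $w$,
\begin{equation}\label{two}
\E|\Phi(w)-T_{2L}w|^2\le\delta^2,\qquad d\big(p_\Phi,\,p_\Phi(\cdot+be)\big)\le\delta .
\end{equation}
The same holds with $\ep:=\Cfb-C_L(\sigma)$ and an affine $\Phi$.
\end{lemma}

\begin{IEEEproof}
By Fano's inequality and Lemma \ref{lem:gap}, there is a code of some length $n\ge2L$ with
\[
I(V;Y|M)+\tfrac12\E|u|^2\le n(\ep+\sigma^3).
\]
Divide time into windows of length $2L$. For the window that starts at time $t$, let
\[
\Omega:=(M,W_0^{t-1},V_0^{t-1},V_{t+1}^{t+2L-1}).
\]
Apply the chain rule to $I(V;Y|M)$, taking the windows in order and taking $V_t$ last within its window. Given $(M,V_0^{t-1})$, the vectors $Y_0^{t-1}$ and $W_0^{t-1}$ determine each other. It follows that
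\[
I(V;Y|M)\ge\sum_tI(V_t;Y_t^{t+2L-1}|\Omega),
\]
where the sum is over the complete windows. So we can fix a window and a value of $\Omega$ such that, conditionally on this value,
\begin{equation}\label{cost}
I(V_t;Y_t^{t+2L-1})+\tfrac12\E|u_t^{t+2L-1}|^2\le4L(\ep+\sigma^3).
\end{equation}

The remaining randomness is $\xi:=V_t$ and $w:=W_t^{t+2L-1}$. These are independent and standard Gaussian. For a vector $y$ that differs from $Y_t^{t+2L-1}$ by a constant, we have $u_t^{t+2L-1}=G_{2L}(y-T_{2L}w)$. By (\ref{Ginv}) and (\ref{cost}),
\begin{equation}\label{res}
\E|y-T_{2L}w|^2\le KL^{2\kappa+1}(\ep+\sigma^3).
\end{equation}
Within the window, the feedback equals $y+\sigma\xi e$ up to a constant. Hence $y=x(y+\sigma\xi e)+H_{2L}w$ for a strictly causal map $x$. Define $\Phi(w)$ as the solution $f$ of $f=x(f)+H_{2L}w$. This map is triangular, and it is affine for a linear code. With $q:=H_{2L}^{-1}e$, which satisfies $|q|\le K$, we obtain
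\begin{equation}\label{shift}
y=\Phi(w+\sigma\xi q)-\sigma\xi e .
\end{equation}

By (\ref{res}) and (\ref{shift}), the first inequality in (\ref{two}) holds with $w+\sigma\xi q$ in place of $w$. The standard Gaussian density is at most $(1+\sigma^2|q|^2)^{1/2}$ times the density of $w+\sigma\xi q$. So the inequality also holds for $w$, after $K$ is increased.

For the second inequality, we use $\E\,d(p_{y|\xi},p_y)^2\le I(\xi;y)$. It gives $\xi_1\in[-2,-1]$ and $\xi_2\in[1,2]$ with $d(p_{y|\xi_1},p_{y|\xi_2})^2\le K\,I(\xi;y)$. By (\ref{shift}),
\[
d\big(p_{y|\xi},\,p_\Phi(\cdot+\sigma\xi e)\big)^2\le\sigma^2\xi^2|q|^2/2 .
\]
Take $b:=\sigma(\xi_2-\xi_1)$, and use (\ref{cost}) and the triangle inequality.
\end{IEEEproof}

\subsection{The cost of an edge}

We split a vector $y\in\R^{2L}$ into its halves $y^{-},y^{+}\in\R^L$.

\begin{lemma}\label{lem:T}
i) There is $a\in\R^L$ with $a_0=1$, $|a|\le K$, and $|T_L'a|\le K\rho^L$.
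ii) For every $x\in\R^{2L}$, it holds that $|x^-|\le K|T_{2L}x|+K\rho^L|x|$.
\end{lemma}

\begin{IEEEproof}
i) Write $T(z)=\sum_lt_lz^l$ and let $a_j:={\rm Re}\,\zeta^j$. Since $T(\zeta)=0$, the $i$th entry of $T_L'a$ is $-{\rm Re}\sum_{l\ge L-i}t_l\zeta^{i+l}$. Its modulus is at most $\rho^L\sum_{l\ge L-i}|t_l|$, and the $t_l$ decay exponentially.

ii) Extend $x$ by zeros and filter it by $T$. The result is $T_{2L}x$, followed by a tail of norm at most $K|x|$ at times $\ge2L$. Convolving it with the Fourier coefficients of $1/T$ recovers $x$. These coefficients are summable, and the one at index $-j$ is $O(\rho^j)$. So the tail contributes at most $K\rho^L|x|$ to $x^-$.
\end{IEEEproof}

The next lemma is the core of the converse.

\begin{lemma}\label{lem:edge}
Let $\Phi$ be triangular and satisfy (\ref{two}), with $0<b\le\delta$ and $2L\rho^{2L}\le\delta^2$. Then $b\le KL\delta^3$.
\end{lemma}

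\begin{IEEEproof}
Write $w(y):=\Phi^{-1}(y)$. Its first half $w^-$ depends only on $y^-$. By (\ref{density}), $p_\Phi(y)=p(y^-)\,r(y^+|y^-)$, where
\begin{equation}\label{marg}
p(y^-)=(2\pi)^{-L/2}\exp\left(-\tfrac12|w^-|^2\right)
\end{equation}
and $r(\cdot|y^-)$ is a probability density. Define
\[
k(y):=|y-T_{2L}w(y)|+\rho^L|w(y)|,\qquad g(y^-)^2:=\int k(y)^2\,r(y^+|y^-)\,dy^+ .
\]
By the hypotheses, $\E g^2\le4\delta^2$. We proceed in four steps.

\emph{Step 1: The density is confined to a slab.} Since $a'y^-=a'(y^--T_Lw^-)+(T_L'a)'w^-$, Lemma \ref{lem:T} i) gives $|a'y^-|\le Kk(y)$ for every $y^+$. Hence
\begin{equation}\label{slab}
|a'y^-|\le Kg(y^-).
\end{equation}

\emph{Step 2: Similar futures force similar noise.} Let $y^-_1$ and $y^-_2$ differ only in coordinate 0, and mark the associated quantities by the subscripts 1 and 2. We claim that
\begin{equation}\label{rigid}
d(r_1,r_2)\le\tfrac12\quad\Longrightarrow\quad|w_1^--w_2^-|\le K(g_1+g_2).
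\end{equation}
Indeed, the assumption gives $\int\min(r_1,r_2)\,dy^+\ge\frac12$. For $l=1,2$, the set where $k(y_l^-,y^+)>3g_l$ has $r_l$-probability at most $\frac19$. So some $y^+$ lies in neither set. Append it to both $y_1^-$ and $y_2^-$, obtaining $y_1$ and $y_2$. Since $a_0=1$, inequality (\ref{slab}) gives $|y_1-y_2|\le K(g_1+g_2)$. Thus $x:=w(y_1)-w(y_2)$ satisfies $|T_{2L}x|+\rho^L|x|\le K(g_1+g_2)$. Lemma \ref{lem:T} ii) now gives (\ref{rigid}).

\emph{Step 3: The density cannot decay cheaply.} Consider an orbit $y^-_i:=y^-+ib\,e$, $i\in\mathbb Z$, with its quantities $p_i,r_i,g_i,w_i^-$. Let $d_i:=d(r_i,r_{i+1})$, and define the energy of the orbit as
\begin{equation}
\mathcal E:=\sum_i\left(p_ig_i^2+(\sqrt{p_{i+1}}-\sqrt{p_i})^2+\sqrt{p_ip_{i+1}}\,d_i^2\right).
\end{equation}
The last two terms add up to $\|\sqrt{p_{i+1}r_{i+1}}-\sqrt{p_ir_i}\|_2^2$. Therefore, by (\ref{two}),
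\begin{equation}\label{total}
\int_{[0,b)\times\R^{L-1}}\mathcal E\,dy^-\le5\delta^2 .
\end{equation}
Almost every orbit has $\sum_ip_i<\infty$. We claim that, on such an orbit,
\begin{equation}\label{claim}
|w_i^-|\le2\sqrt L\quad\Longrightarrow\quad\mathcal E\ge\theta p_i,\qquad\theta:=c/L,
\end{equation}
for a sufficiently small $c\le1/576$.

Suppose that this fails, say at $i=0$. Let $N>0$ be the first index with $p_N<p_0/2$. Since $(\sqrt{p_N}-\sqrt{p_{N-1}})^2\le\theta p_0$, we have $p_i\ge p_0/4$ for all $0\le i\le N$. Hence
\begin{equation}\label{small}
\sum_{i=0}^Ng_i^2+\sum_{i=0}^{N-1}d_i^2\le4\theta .
\end{equation}
In particular, each of these $d_i$ is at most $1/12$. Divide $\{0,\cdots,N\}$ into the consecutive groups
\[
I_j:=\left\{i:\ \frac j4\le\sum_{0\le l<i}d_l<\frac{j+1}4\right\},\qquad j=0,\cdots,J,
\]
where $N\in I_J$. By the triangle inequality, (\ref{rigid}) applies to any two indices in the same group or in adjacent groups. For $j<J$ we have $\sum_{i\in I_j}d_i\ge\frac14-\frac1{12}=\frac16$. So an index $i_j$ that minimizes $g_i$ over $I_j$ satisfies $g_{i_j}\le6\sum_{i\in I_j}g_id_i$. Applying (\ref{rigid}) along the chain $0,i_0,\cdots,i_{J-1},N$, and then (\ref{small}), we get
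\[
|w_N^--w_0^-|\le K\left(g_0+g_N+\sum_{i=0}^{N-1}g_id_i\right)\le K\sqrt\theta .
\]
By (\ref{marg}), $\log(p_0/p_N)=\frac12(|w_N^-|^2-|w_0^-|^2)\le K\sqrt{\theta L}$. This is less than $\log2$ when $c$ is small, which contradicts the choice of $N$. Thus (\ref{claim}) holds.

\emph{Step 4: Counting.} Call $y^-$ good if $|w^-|\le2\sqrt L$ and $g(y^-)\le4\delta$. By Markov's inequality, the good points have probability at least $\frac12$. By (\ref{slab}), and since $a_0=1$ and $b\le\delta$, an orbit contains at most $K\delta/b$ good points. Combining (\ref{claim}) and (\ref{total}) yields
\[
\frac12\le\int_{[0,b)\times\R^{L-1}}\sum_{i\ {\rm good}}p_i\,dy^-\le\frac{K\delta}{b}\cdot\frac{5\delta^2}{\theta},
\]
which is the assertion.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{th:main}}

For small $\sigma$, the map of Lemma \ref{lem:window} satisfies the hypotheses of Lemma \ref{lem:edge}. Hence $\sigma\le KL\delta^3$, that is,
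\[
L^{2\kappa+1}\ep+\sigma^2\ge c\,(\sigma/L)^{2/3}.
\]
The term $\sigma^2$ is negligible against the right side. So $\ep\ge c\,\sigma^{2/3}L^{-2\kappa-5/3}$. Together with Theorem \ref{th:ach}, this proves Theorem \ref{th:main}.

\subsection{Proof of Theorem \ref{th:other} i)}

Now Lemma \ref{lem:window} gives $\Phi(w)=(T_{2L}+E)w+{\rm const}$, where $E$ is lower triangular and has Frobenius norm at most $\delta$. It suffices to show that $\delta\ge c$, so we may assume $\delta\le1$. Let $x:=(T_{2L}+E)^{-1}e$. The squared Hellinger distance in (\ref{two}) equals $2-2\exp(-b^2|x|^2/8)$. Hence $|x|\le K/\sigma$.

Identify vectors with polynomials in $z$, and let $\|\cdot\|_\rho$ be the root mean square over $|z|=\rho$. The function $f(z):=T(z)x(z)$ satisfies
\[
f(z)-1=-(Ex)(z)+z^{2L}v(z),\qquad v\in\Htwo,\quad\|v\|_2\le K|x| .
\]
Since $E$ is lower triangular, $\|Ex\|_\rho\le\delta\|x\|_\rho$. Since $T$ has no zero on $|z|=\rho$, we have $\|x\|_\rho\le K\|f\|_\rho$. Thus
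\[
\|f-1\|_\rho\le K\delta\,(1+\|f-1\|_\rho)+K\sigma^3 .
\]
On the other hand, $f(\zeta)=0$ and $|\zeta|<\rho$, so Cauchy's formula gives $\|f-1\|_\rho\ge c$. For small $\sigma$, these two inequalities force $\delta\ge c$.

\section{The scheme and converse for the channel $\calF_A$}\label{sec:active}

In this section we prove Theorem \ref{th:other} ii).

\subsection{The proposed communication system}

The rounding is now done at the receiver, with a shared dither $D$. The receiver feeds back $\alpha[Y_k+D_k]_\Delta$. The constant $\alpha>0$ is chosen so that the budget $P_f$ is met for all $\Delta\le1$. The transmitter forms
\[
\hat Z_k:=[F_k/\alpha]_\Delta-D_k-X_k=Z_k+R_k+N_k
\]
and sends $X=U+B\hat Z$. Here $N_k:=[\sigma V_k/\alpha]_\Delta$, and $R_k$ is the rounding error of the receiver. Given $(U,Z,V,D_0^{k-1})$, this error is uniform. Hence the $R_k$ are i.i.d. and independent of $(U,Z,V)$.

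Take $\Delta:=(6\sigma/\alpha)\sqrt{\log(1/\sigma)}$. Gaussian tail bounds give $\ent(N_k)+\E N_k^2=O(\sigma^2)$. As in Theorem \ref{th:ach}, the input power is at most $P$ if $(\Sigma_U,B)$ attains $C_n(P/(1+K\Delta^2))$.

The receiver knows $Y+R=U+(I+B)(Z+R)+BN$, and
\begin{align*}
I(U;Y+R)&\ge I(U;Y+R|N)-\ent(N)\\
&\ge h(U+(I+B)Z)-h(Z+R)-\ent(N).
\end{align*}
By the Gaussian maximum entropy bound, $h(Z+R)\le h(Z)+n\Delta^2/(24m)$. Decoding as in Section \ref{sub:dec} and letting $n\to\infty$, we obtain $C_A(\sigma)\ge\Cfb-K\Delta^2$.

\subsection{The converse}

For any code,
\[
I(W;F|M)\le\sum_k\big(h(F_k)-h(\sigma V_k)\big)\le\frac n2\log(1+P_f/\sigma^2).
\]
Since $T\ne H$, we can write $G(T-H)=z^jA$ with $A(0)\neq0$. In $u=G_nX-G_n(T_n-H_n)W$, the first term is a function of $(M,F)$. Therefore
\[
h(u_j^{n-1})\ge(n-j)\log|A(0)|+h(W_0^{n-j-1})-I(W;F|M).
\]
The maximum entropy bound gives $\liminf_n\E|u|^2/n\ge A(0)^2/(1+P_f/\sigma^2)$. Lemma \ref{lem:gap} and Fano's inequality complete the proof.

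\section{Connections with feedback control}\label{sec:control}

This section interprets the results and is not used in the proofs. In the language of \cite{elia,let}, $T/H$ is the sensitivity function of the optimal loop. Each zero $\zeta$ of $T$ in the unit disk corresponds to an unstable open-loop eigenvalue $1/\zeta$. By Jensen's formula, $\Cfb$ is the sum of the corresponding growth rates $\log(1/|\zeta|)$.

For white noise the filter $G$ would vanish, and the unstable loop would be only one of many optimal codes. For colored noise, Lemma \ref{lem:gap} says that \emph{every} nearly optimal code runs this loop, up to a small residual $u$. The unstable mode amplifies the feedback noise until it shows at the output, which takes of the order of $\log(1/\sigma)$ steps. A linear code can stop this only by a substantial departure from the optimal loop once in every such period.

Rounding removes the noise at a residual cost of order $\Delta^2$, and it fails with probability of order $\sigma/\Delta$. Lemma \ref{lem:edge} says that, up to logarithmic factors, no nonlinear controller improves on this trade-off.

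\section{A numerical example}\label{sec:eg}

Let $Z_k=\frac12Z_{k-1}+W_k$ and $P=1.92$, so that $m=4/9$. The conditions of Lemma \ref{lem:opt} hold with
\[
T(z)=\frac{(1+2z)(1-0.3z)}{(1-z/2)(1+z/2)},\qquad\lambda=\frac{125}{368},\qquad\zeta=-\frac12 .
\]
On the unit circle $|T|^2>3>1/\lambda$, so $\kappa=0$. We have $\Cfb=\log2\approx0.693$, whereas $\Cnf\le\frac12\log(P+4/3)<0.590$. For $\sigma=10^{-3}$ and $\Delta=0.2$, Theorem \ref{th:ach} gives $C(\sigma)>0.678$. The scheme (\ref{scheme}) thus keeps at least $85\%$ of the gain from noiseless feedback.

\section{Conclusions and Future Work}

For Gaussian channels with nonwhite rational noise spectra, we showed that weak noise in a passive feedback link costs $\sigma^{2/3+o(1)}$ in capacity. Linear codes lose far more, and encoding at the receiver reduces the loss to $\sigma^{2+o(1)}$. For strong feedback noise we found the exact leading term of the gain, and there linear codes suffice.

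Several questions remain. We do not know whether the logarithmic factor in Theorem \ref{th:main} can be removed, or what the capacity is for intermediate $\sigma$. The converse uses the rationality of the spectrum, through Lemma \ref{lem:opt}. Extending it to other spectra, and to Markov fading with ISI, would require a corresponding description of the noiseless optimum.

\appendices

\section{Proof of Lemma \ref{lem:opt}}\label{app:opt}

The function $2\Cfb(\cdot)$ is concave, nondecreasing, and unbounded. So it has a supergradient $\lambda>0$ at $P$. By (\ref{kim}), the Lagrangian
\[
\mathcal L(S,T):=\int\log S-\lambda\Pi(S,T)
\]
has supremum $2\Cfb-\lambda P$ over all $T\in\Htwo$ with $T(0)=1$ and all $S\ge|T|^2$.

For a given $T$, the best choice is $S=\max(|T|^2,1/\lambda)$. It remains to maximize $\int\phi(T)+2\lambda\langle T,H\rangle$, where
\[
\phi(x):=\log\max(|x|^2,1/\lambda)-\lambda\max(|x|^2,1/\lambda).
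\]
The function $\phi$ is concave on $\mathbb C$, has a Lipschitz gradient, and decays quadratically. Hence a maximizer $T$ exists. Put $\Gamma:=\lambda-1/S\ge0$. The first-order condition is
\begin{equation}\label{EL}
\Gamma T-\lambda H\perp z\Htwo .
\end{equation}

\textbf{Rationality.} Write $H=p/q$, where $p$ and $q$ are polynomials of degree at most $l$ without zeros in $|z|\le1$. By (\ref{EL}), the Fourier coefficients of $N:=q\Gamma T$ vanish above index $l$. Also $N\not\equiv0$, since $H$ is not constant. Thus $z^l\bar N$ is a nonzero element of $\Htwo$, and so $N\neq0$ almost everywhere. It follows that $\Gamma>0$ and $S=|T|^2>1/\lambda$ almost everywhere.

The product $N\overline{qT}=\lambda|qT|^2-|q|^2$ is real, and its coefficients vanish above index $l$. It is therefore a trigonometric polynomial of degree at most $l$. By the Fej\'er-Riesz theorem, $qT=R\Theta$, where $R$ is a polynomial without zeros in $|z|\le1$ and $\Theta$ is inner. In the identity
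\[
N\bar R=\Theta\,(\lambda|R|^2-|q|^2),
\]
the coefficients of the left side vanish above $l$, and those of the right side vanish below $-l$. So both sides are trigonometric polynomials, and $\Theta$ is rational.

Hence $T$ is rational, with no poles in $|z|\le1$ and no zeros on $|z|=1$. Factoring $\Gamma=(\lambda|R|^2-|q|^2)/|R|^2$ as $|G|^2$ gives ii), and (\ref{EL}) gives iii).

\textbf{The unstable zero.} Let $\psi(x):=x-1-\log x$. For any admissible pair $(S_1,T_1)$, direct expansion using (\ref{EL}) gives
\[
\mathcal L(S,T)-\mathcal L(S_1,T_1)=\int\psi(S_1/S)+\int\Gamma\left(S_1-|T_1|^2+|T_1-T|^2\right).
\]
Both integrals are nonnegative. Along a maximizing sequence for (\ref{kim}), the left side tends to 0. Since $|\log x|\le K(\sqrt{\psi(x)}+\psi(x))$, it follows that $\int\log S=2\Cfb$. Then $\mathcal L(S,T)=2\Cfb-\lambda P$ gives $\Pi(S,T)=P$, which proves iv). Finally, $\int\log|T|>0=\log|T(0)|$, so by Jensen's formula $T$ has a zero in the unit disk.

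\section{Proof of Lemma \ref{lem:gap}}\label{app:gap}

Given $(M,V)$, the difference $Y_k-W_k$ depends only on $W_0^{k-1}$. Hence
\[
I(M;Y)+I(V;Y|M)=h(Y)-h(W).
\]
For a continuous spectrum $S>0$, let $Q_S:=\mathcal N(0,\calT_n(1/S)^{-1})$. Szeg\H o's inequality $\log\det\calT_n(1/S)\ge-n\int\log S$ gives
\begin{equation}\label{dual}
2h(Y)-2h(W)+2D(p_Y\|Q_S)\le n\int\log S-n+\E\,Y'\calT_n(1/S)Y .
\end{equation}
Take $S:=|T|^2$. Then $\calT_n(1/S)=\lambda I-\calT_n(|G|^2)\preceq\lambda I-G_n'G_n$.

Let $v:=Y-T_nW$, so that $u=G_nv$ and $\E|v|^2\le Kn$. Since $T(0)=H(0)$, each $v_k$ is a function of $(M,W_0^{k-1},V_0^{k-1})$. Expanding the squares,
\begin{align*}
\lambda|Y|^2-|G_nY|^2={}&\lambda|X|^2-|u|^2\\
&+\left(\lambda|T_nW|^2-|G_nT_nW|^2-\lambda|(T_n-H_n)W|^2\right)\\
&+2\left(\lambda v'H_nW-(G_nv)'G_nT_nW\right).
\end{align*}
By Lemma \ref{lem:opt} ii) and iv), the second line has expectation $n(1-\lambda P)+O(1)$.

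For the third line, extend $v$ by zeros, continue $W$ beyond time $n-1$, and sum the last inner product over all times. The coefficients of $G$ decay exponentially, so this changes its expectation by $O(\sqrt n)$. The expectation of the bracket then becomes $\sum_{k,i}\nu_{k-i}\E v_kW_i$, where the $\nu_j$ are the Fourier coefficients of $\lambda H-|G|^2T$. Every term vanishes. Indeed, $\nu_j=0$ for $j\ge1$ by Lemma \ref{lem:opt} iii), and $\E v_kW_i=0$ for $i\ge k$.

The right side of (\ref{dual}) is therefore at most $2n\Cfb-\E|u|^2+K\sqrt n$, which proves (\ref{gap}).

\section{Proof of Theorem \ref{th:large}}\label{app:large}

Put $s:=1/\sigma$, $g:=S_Z/S_0$, and $\Gamma_0:=\lambda_0-1/S_0\ge0$. The weight in (\ref{gamma}) is $\omega:=\Gamma_0+1/S_Z$. The maximizer $\beta_*$ satisfies $g-\omega\beta_*\perp z\Htwo$ and $\gamma=\frac12\int\omega|\beta_*|^2$. Since $g$ is real and nonconstant, $\gamma>0$.

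\textbf{Achievability.} Fix a polynomial $\beta\in z\Htwo$. The transmitter sends a codeword $U$ plus the result of filtering $Z+\sigma V$ by $s^2\beta$. This is a linear code. After $\deg\beta$ steps, $U$ sees additive stationary Gaussian noise with spectrum
\[
S_N=S_Z+s^2\left(2S_Z\,{\rm Re}\,\beta+|\beta|^2\right)+O(s^4).
\]
The feedback term uses power $P_1=s^2\int|\beta|^2+O(s^4)$. A Gaussian codebook with spectrum $S_U:=(1-P_1/P)(S_0-S_Z)$ achieves
\[
\frac12\int\log\left(1+\frac{S_U}{S_N}\right)=\Cnf+s^2\left(\langle\beta,g\rangle-\frac12\int\omega|\beta|^2\right)+O(s^4).
\]
Polynomials are dense in $z\Htwo$, so $C_L(\sigma)\ge\Cnf+(\gamma-o(1))s^2$.

\textbf{The converse.} Take codes for $\calF_P$ with $\liminf_nI(M;Y)/n\ge C(\sigma)$. Pass to a subsequence along which the following limits exist:
\[
J:=\lim\frac{I(V;Y|M)}n,\qquad D:=\lim\frac{D(p_Y\|Q_{S_0})}n,\qquad A:=\lim\frac{\E X'\calT_n(\Gamma_0)X}{2n},
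\]
and $\ell_j:=\lim\frac1n\sum_k\E X_kV_{k-j}$ for each $j\ge1$. By Bessel's inequality, $\E XV'$ has squared Frobenius norm at most $nP$. Hence $\ell:=\sum_j\ell_jz^j\in z\Htwo$, and $\frac1n\E X'\calT_n(f)V\to\langle\ell,f\rangle$ for every bounded $f$. We also use the standard fact that $\calT_n(f_1)\calT_n(f_2)-\calT_n(f_1f_2)$ has Frobenius norm $o(\sqrt n)$ for bounded symbols.

\emph{Step 1: The gain.} The input is a function of $(M,Z+\sigma V)$, and $Z-sH_nH_n'V$ is independent of this pair. So $\E XZ'=s\,(\E XV')H_nH_n'$. Use (\ref{dual}) with $S:=S_0$, expand $Y=X+Z$, and note that $\lambda_0P+\int g=1$. This gives
\begin{equation}\label{L1}
C(\sigma)-\Cnf+J+D+A\le s\langle\ell,g\rangle .
\end{equation}

\emph{Step 2: Two simple cost bounds.} For bounded $\beta\in z\Htwo$, evaluate the nonnegative form $\calT_n(\Gamma_0)$ at $X-s\calT_n(\beta)V$. This yields
\begin{equation}\label{L2}
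A\ge s\langle\ell,\Gamma_0\beta\rangle-\frac{s^2}2\int\Gamma_0|\beta|^2 .
\end{equation}
Next, $I(V;Y|M)+D(p_Y\|Q_{S_0})\ge D(p_{V,Y}\|p_V\times Q_{S_0})$. The covariance of $Q_{S_0}$ is at most $\Lambda I$, where $\Lambda:=\max S_0$. Apply the Donsker-Varadhan inequality to the test function $sY'\calT_n(f)V$. For bounded $f$ with $\Lambda s^2\sup|f|^2\le\frac12$, it gives
\begin{equation}\label{L3}
J+D\ge s\langle\ell,f\rangle-\Lambda s^2\int|f|^2 .
\end{equation}
Taking $f:=2g$, and using (\ref{L1}) and $C(\sigma)\ge\Cnf$, we get $J+D=O(s^2)$.

\emph{Step 3: The next few inputs are nearly predictable.} Let $\tilde X:=H_n^{-1}X$ and $\tilde Y:=H_n^{-1}Y=\tilde X+W$. Fix an integer $l$, and let $i$ be uniform on $\{0,\cdots,n-l-1\}$. Put $\Omega:=(i,M,W_0^{i-1},V_0^{i-1})$. In this step, limits are taken as $n\to\infty$ and then $\sigma\to\infty$. We claim that there are functions $\mu_0,\cdots,\mu_l$ of $\Omega$ with
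\begin{equation}\label{pred}
\E(\tilde X_{i+j}-\mu_j)^2\to0 .
\end{equation}

First, $I(V;Y|M)=\sum_kI(\tilde X_k;\tilde X_k+W_k|M,Y_0^{k-1})$. The $k$th term is at least $\frac14\E\,d(\mathcal N(x_1,1),\mathcal N(x_2,1))^2$, where $x_1$ and $x_2$ are conditionally independent copies of $\tilde X_k$. Since $J\to0$, the variable $\tilde X_{i+j}$ is close in probability to a function of $(i,M,Y_0^{i+j-1})$, hence to a function of $(\Omega,\tilde Y_i^{i+j-1})$. It is also exactly a function of $(\Omega,\tilde V_i^{i+j-1})$, where $\tilde V:=V+sZ$.

We prove by induction that $\tilde X_{i+j}-\mu_j\to0$ in probability, starting from $\mu_0:=\tilde X_i$. Suppose that this holds for all indices $j_1<j$. Given the whole past, the pair $(\tilde V_{i+j_1},\tilde Y_{i+j_1}-\mu_{j_1})$ is Gaussian. Its mean tends to 0 in probability, and its covariance tends to $I$. Coupling these $j$ pairs one at a time shows that, up to a vanishing total variation distance, $\tilde V_i^{i+j-1}$ and $\tilde Y_i^{i+j-1}$ are independent given $\Omega$. If two conditionally independent variables are close in probability, then each is close to a function of $\Omega$, as one sees by fixing a suitable value of the other. This gives $\mu_j$.

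To pass to mean square, let $\chi(y):=(y^2-a)_+/(4\Lambda)$. The function $\exp\sum_k\chi(y_k)$ is convex, so its mean under $Q_{S_0}$ is at most its mean under $\mathcal N(0,\Lambda I)$. The Donsker-Varadhan inequality gives
\[
\limsup_n\frac1n\sum_k\E\chi(Y_k)\le D+\log\E\exp\chi(\sqrt\Lambda\,W_0).
\]
Here $D\to0$, and the last term tends to 0 as $a\to\infty$. So the squared outputs are asymptotically uniformly integrable. The coefficients of $1/H$ are summable, so by convexity the same holds for $\tilde X_{i+j}^2$. Truncating the $\mu_j$ at a slowly growing level yields (\ref{pred}).

\emph{Step 4: The sharp bound on $J$.} Let $\alpha(z):=\sum_{j=1}^l\alpha_jz^j$ and $\beta:=\alpha H$. The variable $\Psi:=s\sum_j\alpha_j(\tilde Y_{i+j}-\mu_j)$ is a function of $(i,M,V_0^{i-1},Y)$. The Donsker-Varadhan inequality gives
\[
I(V_i;Y|i,M,V_0^{i-1})\ge\E V_i\Psi-\tfrac12\E\Psi^2 .
\]
The limit superior of the left side is at most $J$. Also $\E V_i\Psi\to s\langle\ell/H,\alpha\rangle$, and $\E\Psi^2=s^2(\int|\alpha|^2+o(1))$ by (\ref{pred}). Thus
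\begin{equation}\label{L4}
J\ge s\langle\ell,\beta/S_Z\rangle-\frac{s^2}2\int\frac{|\beta|^2}{S_Z}-o(s^2).
\end{equation}

\emph{Step 5: Conclusion.} By (\ref{L1}), (\ref{L2}), and (\ref{L4}),
\[
C(\sigma)-\Cnf\le s\langle\ell,g-\omega\beta\rangle+\frac{s^2}2\int\omega|\beta|^2+o(s^2).
\]
Given $\theta\in(0,1)$, choose $\alpha$ with $\|\beta-\beta_*\|_2\le\theta$. Since $g-\omega\beta_*\perp z\Htwo$, we can subtract a polynomial in $\bar z$ from $g-\omega\beta$ and obtain a bounded $f$ with $\|f\|_2\le K\theta$. This does not change the inner product with $\ell$. Applying (\ref{L3}) to $f/\theta$ gives $s\langle\ell,f\rangle\le K\theta s^2$ for small $s$. Hence $\limsup\sigma^2(C(\sigma)-\Cnf)\le\gamma+K\theta$, and $\theta$ is arbitrary.

\begin{thebibliography}{99}

\bibitem{sk} J. P. M. Schalkwijk and T. Kailath, ``A coding scheme for additive noise channels with feedback, Part I: No bandwidth constraint,'' \emph{IEEE Trans. Inf. Theory}, vol. 12, 1966.

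\bibitem{butman} S. Butman, ``A general formulation of linear feedback communication systems with solutions,'' \emph{IEEE Trans. Inf. Theory}, vol. 15, 1969.

\bibitem{cp} T. M. Cover and S. Pombra, ``Gaussian feedback capacity,'' \emph{IEEE Trans. Inf. Theory}, vol. 35, 1989.

\bibitem{elia} N. Elia, ``When Bode meets Shannon: Control-oriented feedback communication schemes,'' \emph{IEEE Trans. Autom. Control}, vol. 49, 2004.

\bibitem{kim} Y.-H. Kim, ``Feedback capacity of stationary Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010.

\bibitem{fay} D. Fay and O. Sabag, ``Feedback capacity of stationary Gaussian channels: An optimal Schalkwijk-Kailath scheme,'' arXiv:2609.12069, 2026.

\bibitem{su} J. Su, Y. Xu, and G. Han, ``Variational characterization of Gaussian feedback capacity: Approximation and attainment,'' arXiv:2609.15977, 2026.

\bibitem{let} J. Liu, N. Elia, and S. Tatikonda, ``Capacity-achieving feedback scheme for Gaussian finite-state Markov channels with channel state information,'' arXiv:0808.2089, 2008.

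\bibitem{li1} C. Li and N. Elia, ``Bounds on the achievable rate of noisy feedback Gaussian channels under linear feedback coding scheme,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2011.

\bibitem{li2} C. Li and N. Elia, ``Upper bound on the capacity of Gaussian channels with noisy feedback,'' in \emph{Proc. Allerton Conf. Communication, Control, and Computing}, 2011.

\bibitem{klw} Y.-H. Kim, A. Lapidoth, and T. Weissman, ``The Gaussian channel with noisy feedback,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2007.

\bibitem{mw} N. C. Martins and T. Weissman, ``Coding for additive white noise channels with feedback corrupted by quantization or bounded noise,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.

\bibitem{chance} Z. Chance and D. J. Love, ``Concatenated coding for the AWGN channel with noisy feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.

\bibitem{modsk} A. Ben-Yishai and O. Shayevitz, ``Interactive schemes for the AWGN channel with noisy feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017.

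\bibitem{kkt} H. Nam, J. Jang, V. Tripathi, and D. J. Love, ``KKTCode: Asymptotically optimal linear codes for noisy feedback AWGN channels,'' arXiv:2609.32118, 2026.

\bibitem{dither} R. M. Gray and T. G. Stockham, ``Dithered quantizers,'' \emph{IEEE Trans. Inf. Theory}, vol. 39, 1993.

\bibitem{wits} H. S. Witsenhausen, ``A counterexample in stochastic optimum control,'' \emph{SIAM J. Control}, vol. 6, 1968.

\bibitem{mm} L. Modica and S. Mortola, ``Un esempio di $\Gamma^-$-convergenza,'' \emph{Boll. Un. Mat. Ital. B}, vol. 14, 1977.

\end{thebibliography}

\end{document}
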